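# Chaotic Photodissociation Beyond Two Points: Random Matrix Theory of Cross-Section Correlations of Any Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the energy correlation functions of every order for the total and partial photodissociation cross sections and for the $S$-matrix of a chaotic system, with arbitrary channel couplings and with or without time-reversal symmetry. For any number of channels, the $n$-point function of the total cross section is a sum of integrals over at most $3\lfloor n/2\rfloor$ variables, with a kernel given by a convergent series. The three-point function is evaluated explicitly.

---

Above its dissociation threshold a polyatomic molecule absorbs light through a dense set of resonances, and its cross section is an irregular function of energy. Compound nuclei and microwave billiards behave similarly. For chaotic internal dynamics, random matrix theory predicts universal statistics for these fluctuations; see [1] for a recent review. Fyodorov and Alhassid [2] found the autocorrelation function of the total photodissociation cross section. It is a triple integral for the Gaussian orthogonal ensemble (GOE) and a double integral for the unitary one (GUE), of the type introduced by Verbaarschot, Weidenmüller and Zirnbauer [3].

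Unless the resonances overlap strongly, the cross section is far from Gaussian, and two points do not suffice to describe it. Even the autocorrelation of a partial cross section involves four amplitudes. Later work added direct transitions [4,5] and gave distributions at a single energy [6,7]. Davis and Boosé [8] computed three- and four-point functions of the $S$-matrix with all factors $S$ at one energy and all factors $S^*$ at another. Pluhař and Weidenmüller [9] evaluated all orders for strongly overlapping resonances. At general energies and couplings, however, studies of cross-section correlations have relied on approximations and numerics [10], and the lack of an exact formula for partial photodissociation cross sections is noted in [5].

Here we extend the formulas of [2,3] to any number of factors, each at its own energy. We use zonal polynomials instead of supersymmetry. Turning sums over Young diagrams into particle–hole integrals goes back to Ha and to Lesage, Pasquier and Serban [11]. The work closest in method is Okounkov's [12]. He obtained the $n$-point level correlations of a closed log-gas by sorting diagrams according to their boxes of zero content and applying the binomial formula, and we use both ideas. Schur expansions were applied to determinants of open systems in [13]. The new points are the treatment of matrix elements, which are not functions of the eigenvalues, together with the open channels, and the estimates that justify the limit.

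Let $H$ be an $N\times N$ GOE ($\beta=1$) or GUE ($\beta=2$) matrix with spectrum $[-2,2]$. We work at the band centre and measure energy by $\varepsilon=2\pi E/\Delta=2NE$, where $\Delta$ is the mean level spacing. The $M$ channels couple to basis vectors $e_1,\dots,e_M$:
$$\mathcal H_{\rm eff}=H-i\sum_c\gamma_ce_ce_c^\dagger,\qquad 0<\gamma_c\le1 .$$
Put $R_c=(1-\gamma_c)/(1+\gamma_c)$, so that the transmission coefficients are $T_c=1-R_c^2$. As in [2] there are no direct transitions. The dipole operator maps the initial state to a multiple of a further basis vector $e_0$, for which we set $\gamma_0=0$ and $R_0=1$.

With $\mathcal I=\{0,\dots,M\}$ and diagonal matrices $\gamma,R,T$, define the matrix $F(\varepsilon)$ on $\mathcal I$ by
$$2F=(1+\gamma)\big[i(E-\mathcal H_{\rm eff})^{-1}\big]_{\mathcal I}(1+\gamma)-(1+\gamma). \tag{1}$$
The total cross section, the partial cross sections and the scattering matrix are then
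$$\delta\sigma\equiv\frac{\sigma}{\langle\sigma\rangle}-1=F_{00}+F_{00}^*,\qquad \frac{\sigma_c}{\langle\sigma\rangle}=T_c|F_{c0}|^2,\qquad S=R-\sqrt T F\sqrt T .$$
All their correlation functions are therefore combinations of
$$C=\lim_{N\to\infty}\Big\langle\prod_{j=1}^{p}F(\varepsilon_j)_{a_jb_j}\prod_{j=1}^{p'}\big(F(\varepsilon'_j)^\dagger\big)_{a'_jb'_j}\Big\rangle . \tag{2}$$
The energies have arbitrary positive imaginary parts. For $\sigma$ this is exactly convolution with a Lorentzian laser line. Real energies are reached by the usual prescription $\mathrm{Im}\,\varepsilon\to0$.

To state the result, put $\theta=\beta/2$ and $r=1/\theta$. The box $(i,j)$ of a Young diagram $\lambda$ has content $c_\square=j-1-\theta(i-1)$, and $(\nu)_\lambda=\prod_\square(\nu+c_\square)$. We call the number of boxes of zero content the *rank* of $\lambda$, and write $[\lambda]$ for the product of the nonzero contents. Thus $\mathrm{rank}\,\lambda\le d$ means $\lambda_{rd+1}\le d$.

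Let $K_\lambda(A)$ be the zonal ($\beta=1$) or Schur ($\beta=2$) polynomial in the eigenvalues of $A$, normalized by $\sum_\lambda K_\lambda(A)=e^{\mathrm{tr}A}$. Matrices called $Y$ or $B$ are complex symmetric for $\beta=1$ and arbitrary for $\beta=2$. The matrix derivative is defined by $\partial_Be^{\mathrm{tr}YB}=Ye^{\mathrm{tr}YB}$. For a polynomial $q(Y)$ set
$$q_\kappa(Y)=q(\partial_B)K_\kappa(YB)\big|_{B=0},\qquad W_d\,q=\sum_{\mathrm{rank}\,\kappa=d}\frac{q_\kappa}{[\kappa]} . \tag{3}$$
Since $K_\kappa(YB)$ is a polynomial in the traces $\mathrm{tr}(YB)^l$, the derivative only reconnects the factors $Y$. If $q$ is a product of $p$ entries $(Y^l)_{ab}$, then $W_dq$ is a finite sum of products of $p$ such entries and of traces $\mathrm{tr}\,Y^l$. Always $l\ge1$, and the coefficients do not depend on the size of $Y$. For example, $W_1(Y_{ab}Y_{ce})=Y_{ae}Y_{cb}$ when $\beta=2$.

The integration variables are $x_1>\dots>x_{rd}>0$ and $1>y_1>\dots>y_d>0$, with the measure
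$$d\mu_d=\frac{\prod_{i<j}(x_i-x_j)^{\beta}\prod_{k<l}(y_k-y_l)^{4/\beta}}{\prod_{i,k}(x_i+y_k)^2}\prod_i[x_i(1+x_i)]^{\theta-1}dx_i\prod_k[y_k(1-y_k)]^{r-1}dy_k . \tag{4}$$
Let $\xi$ run over the $x_i$, with weight $m_\xi=\theta$, and over the $-y_k$, with weight $m_\xi=-1$. Put $t_l=\sum_\xi m_\xi\xi^l$. The quantity $t=t_1$ is time in units of the Heisenberg time. Attach to each $\xi$ two source matrices $B_\xi,B'_\xi$ on $\mathcal I$, and define
$$\mathcal Z=\prod_\xi\det\big[1+\xi-\xi(R+B_\xi)(R+B'_\xi)\big]^{-m_\xi}. \tag{5}$$
At zero sources $\mathcal Z$ is the channel factor
$$\mathcal G=\prod_{c=1}^M\frac{\prod_k(1-T_cy_k)}{\prod_i(1+T_cx_i)^{\theta}} .$$
Finally, turn polynomials in $Y$ into differential operators by the substitution
$$\mathrm{tr}\,Y^l\to\theta^{l-1}t_l,\qquad (Y^l)_{ab}\to\sum_\xi(\theta\xi)^{l-1}(\partial_{B_\xi})_{ab}, \tag{6}$$
and do the same for $Y'$ with $B'_\xi$. We write $\{q\,|\,q'\}$ for the result of applying $q(Y)q'(Y')$ to $\mathcal Z$ and setting the sources to zero.

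Let $Y(s)=Y(1-sY)^{-1}$, $s_j=i\varepsilon_j$ and $s'_j=-i\varepsilon_j'^*$. Our main result is that, for all $p,p'\ge1$, $M$ and $T_c$,
$$\boxed{\;C=\sum_{d=1}^{\min(p,p')}\int d\mu_d\,\Big\{W_d\prod_{j=1}^pY(s_j)_{a_jb_j}\;\Big|\;W_d\prod_{j=1}^{p'}Y'(s'_j)_{a'_jb'_j}\Big\}.\;} \tag{7}$$
The kernel is defined by expanding in powers of $s_j,s'_j$. At almost every $(x,y)$ this series converges absolutely for all complex $s_j,s'_j$. The integrals converge absolutely when the energies lie in the upper half-plane. If exactly one of $p,p'$ is zero, then $C=0$.

The $d$th integral has $3d$ variables for the GOE and $2d$ for the GUE, whatever the value of $M$. For the total cross section only the $00$ entries of the sources occur, so the channels enter every correlation function through $\mathcal G$ alone. The GOE autocorrelation of a partial cross section, or of $|S_{ab}|^2$, is a combination of triple and sixfold integrals.

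We show below that shifting all $s_j$ by $s$ multiplies the kernel by $e^{st}$, and likewise for the $s'_j$. If the energies coincide within each of the two groups, the series therefore sums to an exponential times a rational function. The smallest diagram of rank two has six boxes for $\beta=1$, which explains why only triple integrals occur in [8].

For $p=p'=1$, Eq. (7) gives
$$\langle\delta\sigma(\varepsilon_1)\delta\sigma(\varepsilon_2)\rangle=2\,\mathrm{Re}\int d\mu_1\,\mathcal G\,(t^2+t+t_2)\,e^{i(\varepsilon_1-\varepsilon_2^*)t}. \tag{8}$$
To compare with [2], put $\lambda=1-2y$. For the GUE put $\lambda_1=1+2x$, and for the GOE put $1+2x_{1,2}=\lambda_1\lambda_2\pm[(\lambda_1^2-1)(\lambda_2^2-1)]^{1/2}$. Then (8) becomes the two formulas of [2], including their normalization. With channel indices in place of $0$, one obtains the formula of [3].

The first new case is the three-point function,
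$$\langle\delta\sigma(\varepsilon_1)\delta\sigma(\varepsilon_2)\delta\sigma(\varepsilon_3)\rangle=2\,\mathrm{Re}\sum_{\rm cyclic}\int d\mu_1\,\mathcal G\,e^{-i\varepsilon_3^*t}\,\Theta(i\varepsilon_1,i\varepsilon_2). \tag{9}$$
Its kernel involves a single special function,
$$\Phi(X)=\sum_{\mathrm{rank}\,\kappa=1}h_\kappa K_\kappa(X),\qquad h_\kappa=\sum_{\square\ne(1,1)}\frac1{c_\square},$$
evaluated with $\mathrm{tr}X^l=\theta^{l-1}t_l$. At these values the $K_\kappa(X)$ are nonnegative [14] and sum to $e^t$, so $\Phi(\delta X)$ is entire in $\delta$. With $\delta=s_1-s_2$ and $\mathsf L=\sum_\xi(1+t/2+\xi)\,\xi\partial_\xi$,
$$\Theta(s_1,s_2)=r(t^2+2t+2t_2)\frac{e^{s_1t}-e^{s_2t}}{\delta}-\Big(\partial_{s_2}\Big[\frac{e^{s_2t}}{\delta}\,\mathsf L\Phi(\delta X)\Big]+(s_1\leftrightarrow s_2)\Big). \tag{10}$$

For the GUE the kernel is elementary. Here $t=x+y$ and $d\mu_1=dx\,dy/t^2$, and with $\eta=(\varepsilon_1-\varepsilon_2)/2$,
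$$\Theta=2t\,e^{i(\varepsilon_1+\varepsilon_2)t/2}\Big[(2+3x-y)\frac{\sin\eta x\,\cos\eta y}{\eta}+\frac{\partial}{\partial\eta}\frac{\sin\eta x\,\sin\eta y}{\eta}\Big]. \tag{11}$$
As a check, take equal real energies and $M>2$ perfect channels. The substitution $w=(1-y)/(1+x)$ reduces (9) to
$$12\int_0^1w^{M-3}(1-w)\,dw=\frac{12}{(M-1)(M-2)} .$$
This is the third central moment of the known density $\propto q^{M-1}(1+q)^{-2M-1}$ of $q=\sigma/\langle\sigma\rangle$ [2,15].

We now derive (7) in five steps.

(i) We first pass to the circular ensembles. In terms of $\mathcal C=i[(E-H)^{-1}]_{\mathcal I}$, Eq. (1) reads
$$F=(\mathcal C-1)[1+R+(1-R)\mathcal C]^{-1}.$$
Since $\mathrm{Re}\,\mathcal C\ge0$, we have $\|F\|\le(1+\|\mathcal C\|)^2$. Take instead $U$ from the circular orthogonal or unitary ensemble, $z=1+i\varepsilon/N$, and $\mathcal C=[(1+zU)(1-zU)^{-1}]_{\mathcal I}$. Up to a factor $z\to1$, the same expression becomes the quantum-map amplitude [16]
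$$F=[U(1-zRU)^{-1}]_{\mathcal I}, \tag{12}$$
where $R=1$ outside $\mathcal I$.

The two models have the same limit, by an argument of the kind used in [17]. In both, $\mathcal C(\varepsilon)-\mathcal C(i\Lambda)$ is a sum over the unfolded levels $\varepsilon_n$ of terms tending to
$$2i\,v_nv_n^\dagger\big[(\varepsilon-\varepsilon_n)^{-1}-(i\Lambda-\varepsilon_n)^{-1}\big].$$
The $\varepsilon_n$ tend to the same point process [18], and the rescaled eigenvector components $v_n$ tend to independent Gaussian vectors. The terms decay as $\varepsilon_n^{-2}$ and the mean level density is bounded, so the two sums have the same limit law. It remains to check that $\mathcal C(i\Lambda)\to1$ in probability as $N\to\infty$ and then $\Lambda\to\infty$, and that all moments of $\mathcal C$ stay bounded.

For the Gaussian ensembles both facts follow from the local law of [19], after averaging over the Haar-distributed eigenvectors. That law states that in the bulk $N^{-1}\mathrm{tr}(E-H)^{-1}$ differs from its semicircle value by $O(1/(N\,\mathrm{Im}E))$ in every $L^k$ norm.

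For the circular ensembles the first fact follows from $\langle|(U^k)_{ab}|^2\rangle=O(1/N)$, which holds uniformly in $k\ge1$. For the second, the number of eigenphases in an arc of length $1/N$ has bounded moments [18]. Hence so does the Poisson sum $\mathrm{Re}\,\mathcal C$ on the circle $|z|=1-\zeta/N$, for fixed $\zeta>0$. Rotation invariance and M. Riesz's theorem on conjugate functions extend this to $\mathrm{Im}\,\mathcal C$. By subharmonicity, all moments of $\mathcal C$ are bounded uniformly in $N$ and in $|z|\le1-\zeta/N$.

(ii) Next we expand exactly at finite $N$, using the following facts [20,21]. The polynomials in $Y$ split into irreducible $GL(N)$ or $GL(N)\times GL(N)$ modules $\mathcal P_\lambda$. Each is spanned by the functions $K_\lambda(YB)$, and $q_\lambda$ in (3) is the projection of $q$ on $\mathcal P_\lambda$. Moreover,
$$\det(1-A)^{-\nu}=\sum_\lambda(\nu)_\lambda K_\lambda(A),\qquad \langle K_\lambda(UB)K_\kappa(U^\dagger B')\rangle=\frac{\delta_{\lambda\kappa}K_\lambda(BB')}{(\theta N+1-\theta)_\lambda}. \tag{13}$$
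Also $K_\lambda(1)=(\theta N)_\lambda/j_\lambda$, where
$$j_\lambda=\prod_\square(\mathrm{arm}+\theta\,\mathrm{leg}+\theta)(\mathrm{arm}+\theta\,\mathrm{leg}+1).$$

Let $f(U)=\prod_j[U(1-z_jU)^{-1}]_{a_jb_j}$. Each factor is the coefficient of $\nu$ in a first $B$-derivative of $\det(1-U(z_j+B))^{-\nu}$. By (13) it has components of rank one only. If $\mathcal P_\rho$ occurs in the product $\mathcal P_\lambda\mathcal P_\kappa$, Weyl's inequality for tensor products gives $\rho_{i+j-1}\le\lambda_i+\kappa_j$, so the rank is subadditive. Thus $f$ has components of rank $1,\dots,p$ only.

Put $Y=U(1-U)^{-1}$, regarded as a formal series in $U$. Then $U(1-z_jU)^{-1}=Y(s_j/N)$. The Taylor coefficients of $f$ in the $s_j$ are therefore $N^{-k}q(Y)$, with $q=\prod_j(Y^{l_j})_{a_jb_j}$ and $k=\sum_j(l_j-1)$.

Raise the identity $\det(1-U(1+B))=\det(1-U)\det(1-YB)$ to the power $-\nu$, and apply $q_\kappa(\partial_B)$ at $B=0$. This gives
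$$(\nu)_\kappa\det(1-U)^{-\nu}q_\kappa(Y)=\sum_\lambda(\nu)_\lambda\,q_\kappa(\partial_B)K_\lambda(U(1+B))\big|_{B=0}. \tag{14}$$
The left side vanishes at $\nu=0$ to order $\mathrm{rank}\,\kappa$, and the terms on the right lie in different spaces $\mathcal P_\lambda$. Hence
$$q_\kappa(\partial_B)K_\lambda(U(1+B))\big|_{B=0}=0\quad\text{if }\ \mathrm{rank}\,\lambda<\mathrm{rank}\,\kappa. \tag{15}$$
Divide (14) by $(\nu)_\kappa$, let $\nu\to0$ and sum over $\kappa$. For $\lambda$ of rank $d$, the $\lambda$-component of $q(Y)$, as a series in $U$, is then
$$[\lambda]\,(W_dq)(\partial_B)K_\lambda(U(1+B))\big|_{B=0}.$$

To open the system put $D=\sqrt R$. By (12),
$$\prod_jF(\varepsilon_j)_{a_jb_j}=\frac{f(DUD)}{\prod_jD_{a_j}D_{b_j}} .$$
The conjugate factors are treated in the same way, with $U^\dagger$, $q'$ and $k'$. By (13), the diagram $\lambda$ contributes $w_\lambda u_\lambda$ to a given Taylor coefficient of the correlator, where
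$$w_\lambda=\frac{[\lambda]^2}{j_\lambda}\,\frac{(\theta N)_\lambda}{(\theta N+1-\theta)_\lambda}, \tag{16}$$
$$u_\lambda=\frac{(W_dq)(\partial_B)\,(W_dq')(\partial_{B'})\,\Psi_\lambda\big(R(1+B)R(1+B')\big)\big|_{B=B'=0}}{N^{k+k'}\prod_cD_c^{e_c}} . \tag{17}$$
Here $\Psi_\lambda=K_\lambda/K_\lambda(1)$, and $e_c$ counts how often $c$ occurs among the indices in (2).

(iii) We claim that $u_\lambda\to\{W_dq\,|\,W_dq'\}$ when $\lambda$ has rank $d$, $\lambda_i/(\theta N)\to x_i$ and $\lambda'_k/N\to y_k$. The binomial formula [22] states that
$$\Psi_\lambda(1+A)=\sum_\kappa \frac{P^*_\kappa(\lambda)\,Q_\kappa(A)}{(\theta N)_\kappa}.$$
Here $P_\kappa,Q_\kappa$ are the dual Jack bases, with $\sum_\kappa P_\kappa(u)Q_\kappa(v)=\prod_{i,j}(1-u_iv_j)^{-\theta}$. The function $P^*_\kappa$ is shifted symmetric, with leading term $P_\kappa$. It is therefore a polynomial in the content sums $l\sum_\square c_\square^{l-1}$, which have degree $l$ and whose leading terms are the power sums.

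Summing along the long rows and columns gives $N^{-l}\,l\sum_\square c_\square^{l-1}\to\theta^{l-1}t_l$. So, coefficient by coefficient in the traces of $A$,
$$\Psi_\lambda(1+A)\to\exp\sum_l\frac{t_l}{l}\mathrm{tr}A^l=\prod_\xi\det(1-\xi A)^{-m_\xi}. \tag{18}$$

Take $A=R(1+B)R(1+B')-1$, and consider a fixed Taylor coefficient of (17) at $R=1$. Only finitely many products of traces contribute to it. Each monomial of the differential operator is a sum over exactly $k+k'$ internal indices, and each term of that sum is bounded uniformly in $N$. After division by $N^{k+k'}$, only the terms with distinct internal indices outside $\mathcal I$ survive, and these terms are all equal.

We may thus take $B$ supported on $\mathcal I\cup J$ and $B'$ on $\mathcal I\cup J'$, with $\mathcal I,J,J'$ finite and disjoint. Eliminating $J$ and then $J'$ by Schur complements gives
$$\det(1-\xi A)=\det(1-\xi B_{JJ})\det(1-\xi B'_{J'J'})\det[1+\xi-\xi(R+B_\xi)(R+B'_\xi)],$$
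$$B_\xi=D\big[B_{\mathcal{II}}+\xi B_{\mathcal IJ}(1-\xi B_{JJ})^{-1}B_{J\mathcal I}\big]D,$$
and similarly for $B'_\xi$.

A closed loop of $l$ derivatives acts only on the first two determinants and yields $\theta^{l-1}t_l$. An open chain of $l$ derivatives from $a$ to $b$ picks out one path in one of the $B_\xi$, so it acts as $D_aD_b\sum_\xi(\theta\xi)^{l-1}(\partial_{B_\xi})_{ab}$. The powers of $\theta$ appear because an off-diagonal entry of $\partial_B$ is $\theta$ times the derivative in an independent matrix element. This is the substitution (6), so the claim holds for the Taylor coefficients at $R=1$.

To reach all $R$, split the two $\lambda$-components into parts that are multiplied by $\prod_cD_c^{n_c}$ under $U\to DUD$. Parts with different $n=(n_c)$ are orthogonal, because this map preserves the ensemble when $|D_c|=1$. Hence
$$u_\lambda=\sum_n\pi(n)\prod_cR_c^{\,n_c-e_c/2}, \tag{19}$$
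with nonnegative exponents.

If $q'$ is the conjugate of $q$, then $\pi\ge0$. We have just shown that all moments of $\pi$ converge, and their limits have a generating function analytic near $R=1$. By the method of moments, $\pi$ converges in $\ell^1$. By polarization this holds for any pair $q,q'$. The limit of (19) is analytic on $(0,1]^{M+1}$ and continuous on its closure, which proves the claim for all couplings.

The same splitting shows that opening the system does not increase the norm of any $\lambda$-component. In particular,
$$|u_\lambda|^2\le u^0_\lambda[q]\,u^0_\lambda[q'],$$
where $u^0_\lambda[q]$ is (17) at $R=1$ with $q$ paired with its own conjugate.

(iv) We now sum over the diagrams of rank $d$ with $|\lambda|\le LN$, for fixed $L$. Suppose first that $\lambda$ contains the rectangle $\varrho$ with $rd$ rows and $d$ columns. Let $\mathsf a_i=\lambda_i-d$ and $\mathsf b_k=\lambda'_k-rd$ be the lengths that protrude from it. Multiplying contents and hooks row by row to the right of $\varrho$, and column by column below it, gives
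$$\frac{[\lambda]^2}{j_\lambda}=\frac{[\varrho]^2\,\mathcal A_\theta(\mathsf a)\,\mathcal A_r(\mathsf b)}{\prod_{\square\in\varrho}(\mathrm{arm}+\theta\,\mathrm{leg}+\theta)(\mathrm{arm}+\theta\,\mathrm{leg}+1)},$$
with arms and legs measured in $\lambda$. For a sequence $\mathsf a$ of length $n$, with $\ell_i=\mathsf a_i+\theta(n-i)$ and $\ell_{ij}=\ell_i-\ell_j$,
$$\mathcal A_\theta(\mathsf a)=g_n(\theta)\prod_i\frac{\Gamma(\ell_i+\theta)}{\Gamma(\ell_i+1)}\prod_{i<j}\frac{\Gamma(\ell_{ij}+\theta)\,\Gamma(\ell_{ij}+1)}{\Gamma(\ell_{ij})\,\Gamma(\ell_{ij}+1-\theta)},\qquad g_n(\theta)=\frac{\Gamma(\theta)^n}{\prod_{m=1}^n\Gamma(\theta m)^2}.$$
The second fraction in (16) is at most $1$ and tends to $\prod_i(1+x_i)^{\theta-1}\prod_k(1-y_k)^{r-1}$.

Put $x_i=(\mathsf a_i+1)/(\theta N)$ and $y_k=(\mathsf b_k+1)/N$. By Stirling's formula, $w_\lambda$ is asymptotic to the $\mu_d$-measure of a lattice cell times the constant
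$$\theta^{-rd^2}[\varrho]^2g_{rd}(\theta)g_d(r).$$
This constant equals $1$. For $\beta=2$ we have $[\varrho]^2=(\prod_{m<d}m!)^4=g_d(1)^{-2}$. For $\beta=1$, with $\Pi=\prod_{m<2d}m!$, we have $[\varrho]^2=2^{-2d(2d-1)}\Pi^2$, and the duplication formula gives $g_{2d}(\tfrac12)g_d(2)=2^{2d(d-1)}\Pi^{-2}$.

The measure (4) has infinite mass near the origin, so a dominating function is needed. Form $d$ groups, the $k$th consisting of $y_k$ and the $x_i$ with $r(k-1)<i\le rk$. Let $\omega_k=x_{r(k-1)+1}+y_k$ be its size. In the exact formula above, bound each Gamma ratio by a constant times its leading power, and each difference by its larger term. The factors linking different groups are then bounded by a constant, which leaves
$$w_\lambda\le \mathrm{const}\;N^{-(r+1)d}\prod_k\prod_{i\in\text{group }k}x_i^{\theta-1}(x_i+y_k)^{-2\theta}. \tag{20}$$

By the binomial formula, $u_\lambda^0[q]$ is a polynomial with bounded coefficients in the sums $N^{-l}\sum_\square c_\square^{l-1}$. It therefore changes by $O(1/N)$ when one box is removed. Removing the $O(N\omega_d)$ boxes with $i>r(d-1)$ and $j\ge d$ lowers the rank, and then (17), with $W_d$ kept fixed, vanishes by (15). Hence
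$$|u_\lambda|\le\mathrm{const}\;\omega_d\le\mathrm{const}\prod_k\omega_k^{1/d}.$$
The product of this bound with (20) is nonincreasing in each variable, so it also dominates on each lattice cell. It factorizes over the groups. Each factor is integrable on bounded sets: it is $(x+y)^{1/d-2}$ for $\beta=2$, and $(x_1x_2)^{-1/2}(x_1+y)^{1/d-1}(x_2+y)^{-1}$ for $\beta=1$. Dominated convergence now gives
$$\sum_{\mathrm{rank}\,\lambda=d,\ |\lambda|\le LN}w_\lambda u_\lambda\to\int_{t\le L}d\mu_d\,\{W_dq\,|\,W_dq'\}. \tag{21}$$

For $\beta=1$ a diagram of rank $d$ may lack up to $d$ boxes of the last row of $\varrho$. Adding them changes $w_\lambda$ by a bounded factor and puts the diagram in a boundary layer of width $O(1/N)$. By the same domination, these diagrams do not affect (21).

(v) It remains to sum the Taylor series and let $L\to\infty$. The part of $f$ of degree $m$ in $U$ is homogeneous of degree $m-p$ in the $z_j$, and different degrees are orthogonal. Let $f^<$ and $f^>$ be the parts with $m\le LN$ and $m>LN$. In the $L^2$ norm of the closed ensemble,
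$$\|f^<(z)\|\le e^{\zeta L}\|f(e^{-\zeta/N}z)\|,\qquad \|f^>(z)\|\le \mathrm{const}\;e^{-\zeta L}\|f(e^{\zeta/N}z)\| .$$

Take $\zeta$ large in the first inequality and use the moment bound of step (i). Then $f^<$ is bounded, uniformly in $N$, on every bounded set of complex $s_j$. By Cauchy's estimates, the norms of its Taylor coefficients decay faster than any geometric sequence, uniformly in $N$. By Cauchy–Schwarz, $\sum_\lambda w_\lambda|u_\lambda|$ is at most the product of two such norms. We may therefore sum (21) over all Taylor coefficients, and the kernel series converges absolutely in $L^1(d\mu_d)$ on $t\le L$, hence almost everywhere.

For $\mathrm{Re}\,s_j<0$, take $\zeta$ small in the second inequality. The diagrams with $|\lambda|>LN$ then contribute $O(e^{-2\zeta L})$ in absolute value, uniformly in $N$. Letting $L\to\infty$ proves (7) and the absolute convergence of its integrals.

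We finally derive the shift rule and Eqs. (10) and (11). Step (iii) applies to any polynomial in entries and traces. Together with (15), it shows that the substitution (6) with $d$ groups annihilates every component of rank greater than $d$, so we drop such components below.

Let $W^\nu q=\sum_\kappa q_\kappa/(\nu)_\kappa$. Then
$$W^\nu\big[\det(1-sY)^{-\nu}q(Y(s))\big]=e^{s\,\mathrm{tr}Y}\,W^\nu q. \tag{22}$$
Indeed, for $q=\det(1-YB)^{-\nu}$ both sides equal $e^{\mathrm{tr}Y(s+B)}$ by (13), and for generic $\nu$ the $B$-derivatives of this $q$ span all polynomials. Multiplying (22) by $\nu^d$ and letting $\nu\to0$ gives the shift rule $W_d\,q(Y(s))=e^{st}W_d\,q$.

Write $Y_j=Y(s_j)$ and $\tau_j=\mathrm{tr}\,Y_j$. Since $Y_1-Y_2=\delta\,Y_1Y_2$, the shift rule gives
$$W_1[Y_1Y_2]=Y\,\frac{e^{s_1t}-e^{s_2t}}{\delta}. \tag{23}$$

Next apply (22) to
$$q=Y(1+sY)^{-1}\det(1+sY)^{-b}=\sum_\kappa\frac{(b)_\kappa}{b}\,Y(\nabla K_\kappa)(-sY),$$
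where $\nabla$ is the matrix gradient. The $\kappa$th term lies in $\mathcal P_\kappa$. The left side of (22) is $W^\nu[Y\det(1-sY)^{b-\nu}]$. Differentiate in $b$ at $b=\nu$, multiply by $\nu$ and let $\nu\to0$. The result is
$$W_1[Y\,\mathrm{tr}\ln(1-sY)]=e^{st}\,Y(\nabla\Phi)(-sY).$$
Differentiating in $s$ and using the shift rule gives
$$W_1[Y_1\tau_2]=-\partial_{s_2}\big[e^{s_2t}\,Y(\nabla\Phi)(\delta Y)\big]. \tag{24}$$

To evaluate the bracket in (7) for $p=2$, $p'=1$, suppose for the moment that the $m_\xi/\theta$ are positive integers. Let $X$ be diagonal with eigenvalues $\theta\xi$ of these multiplicities. Let $\varphi$ be a standard Gaussian vector, real for $\beta=1$ and complex for $\beta=2$. The Gaussian integral for $\prod_\xi(1-\xi B_\xi)^{-m_\xi}$ shows that (6) amounts to replacing $(Y^l)_{00}$ by $\varphi^\dagger X^l\varphi$ and averaging over $\varphi$. The factor $Y'_{00}$ inserts
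$$t+\theta\big[\varphi^\dagger(1+rX)\varphi-\mathrm{tr}(1+rX)\big].$$
The operator $W_1$ commutes with this average, so Wick's theorem gives
$$\Theta=t\,W_1[\tau_1\tau_2+r\,\mathrm{tr}\,Y_1Y_2]+\mathrm{tr}\big((1+rX)\,W_1[Y_1\tau_2+Y_2\tau_1+2rY_1Y_2]\big)$$
at $Y=X$. Order by order in $s_1,s_2$, both sides are polynomials in the $m_\xi$, so the identity holds for the true weights.

A matrix $\mathcal M$ enters this expression only through $\mathrm{tr}\,\mathcal M$ and $\mathrm{tr}\,X\mathcal M$. These are determined by $\{\mathcal M_{00}|1\}$ and $\{\mathcal M_{00}|Y'_{00}\}$, so components of higher rank again drop out and (23), (24) apply. Together with
$$\mathrm{tr}\big[X^l(\nabla\Phi)(\delta X)\big]=\frac{\theta^{l-1}}{\delta}\sum_\xi\xi^l\partial_\xi\Phi(\delta X),$$
they give (10).

For $\beta=2$ the diagrams of rank one are hooks, with arm $a$ and leg $b$. For them $K_\kappa(X)=t\,x^ay^b/[a!\,b!\,(a+b+1)]$, and $h_\kappa$ is the $a$th harmonic number minus the $b$th. With $I=\int_0^\delta(e^{-vy}-e^{-vx})\,dv/v$, summation gives
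$$\sum_\xi\xi\partial_\xi\Phi(\delta X)=\delta\,t\,e^{\delta t}I,\qquad \sum_\xi\xi^2\partial_\xi\Phi(\delta X)=\delta\,t(x-y)e^{\delta t}I+t(e^{\delta x}-1)(e^{\delta y}-1).$$
Inserting these in (10) gives (11).

In summary, the two-point formulas of [2,3] are the first members of a hierarchy, Eq. (7), which covers any number of energies and arbitrary transmission coefficients in both symmetry classes. The dimension of its integrals depends on the order of the correlation but not on the number of channels. We have summed the kernel for the three-point function of the total cross section, and for any order when the energies coincide within each group. In the remaining cases it is a convergent series whose coefficients follow from a finite algebraic rule, and we have not reduced it further.
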